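\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{embtheorem}{Embeddedness Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{cornn}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cmc}{\textsc{cmc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Asymptotes and embeddedness of triunduloids]
{Placing the necks:\\ The asymptotes and the embeddedness of triunduloids}
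\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexandrov-embedded constant mean curvature surfaces with three ends and genus
zero are classified by spherical triples, from which the necksizes and the axes
of the ends can be read off. We compute the remaining asymptotic data, the
phases of the ends, on the whole moduli space: each asymptotic unduloid touches
an explicit sphere along an explicit circle. We also find the exact range of the
normal along the curves in the mirror plane. This gives an inequality in the
necksizes which guarantees that the surface is embedded.
\end{abstract}
\maketitle

\section*{Introduction}

Each end of a properly embedded surface with finite topology and constant mean
curvature $H\equiv1$ (a \emph{\cmc\ surface}) converges to a Delaunay
unduloid~\cite{kks}. An unduloid in space is specified by three pieces of data.
These are its axis, its \emph{necksize} $n\in(0,\pi]$, which is the
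circumference of a neck, and its \emph{phase}, which says where the necks lie on
the axis. For the simplest surfaces beyond the unduloids, the first two are
understood. In this paper we determine the third.

A \emph{triunduloid} is a \cmc\ surface of genus zero with three ends which is
\emph{Alexandrov-embedded}: its ends are embedded, and on its mean-convex side
it bounds a properly immersed three-ball with three boundary points removed.
Let $\M$ be the space of triunduloids with labeled ends, up to rigid motion,
with the topology of convergence on compact sets. Let $\T$ be the open
three-ball of ordered triples of distinct points of $\Sph^2$, up to rotation.
Gro\ss e-Brauckmann, Kusner and Sullivan proved:

\begin{theorem}[\cite{gks}]\label{th:gks}
There is a homeomorphism $\Psi\colon\M\to\T$ such that the necksizes
$n_1,n_2,n_3$ of $M$ are the distances between the points of $\Psi(M)$.
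\end{theorem}

A triple which does not lie on a great circle cuts $\Sph^2$ into two triangles.
The one to the left of the path through the points in order is the
\emph{central triangle} of~$M$. Thus there are two triunduloids with these
necksizes, one with central triangle of area less than $2\pi$, and one with
area more than $2\pi$.

Throughout, $\{i,j,k\}=\{1,2,3\}$. Let $\vv_j$ be the unit vector pointing out
along the $j$th end, and let $\theta_k$ be the angle between $\vv_i$
and~$\vv_j$. The balancing formula of~\cite{kks} reads
\begin{equation}\label{eq:balance}
  \mu_1\vv_1+\mu_2\vv_2+\mu_3\vv_3=0,\qquad\text{where }\mu_j:=n_j(2\pi-n_j),
\end{equation}
so the necksizes determine the angles. The authors of~\cite{gks} point out that
they have no comparable information about the phases. Their theorem also does
not say which triunduloids are embedded. Our two theorems address these
questions. The first is best stated in new coordinates.

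\begin{definition}
Let $\PP$ be the set of pairs $(a,R)$, where $0<R<1$ and $a=(a_1,a_2,a_3)$ has
positive entries with $a_1+a_2+a_3=1$. For $0\le u\le1$ put
$\rho_j:=\sqrt{1-4a_j(1-a_j)u}$ and
\begin{equation}\label{eq:G}
  G_k(u):=\frac1{2\rho_k}\log\left[
  \frac{\Gamma(1-\rho_k)\,\Gamma(2-\rho_k)}{\Gamma(1+\rho_k)\,\Gamma(2+\rho_k)}
  \prod_{\pm,\pm}
  \frac{\Gamma\big(\frac{3+\rho_k\pm\rho_i\pm\rho_j}2\big)}
       {\Gamma\big(\frac{3-\rho_k\pm\rho_i\pm\rho_j}2\big)}\right],
\end{equation}
where the product runs over the four choices of signs. The singularities of
this expression are removable (Lemma~\ref{le:G}). The \emph{shift} of the
$k$th end is
\begin{equation}\label{eq:d}
  d_k:=\frac1{2\pi}\int_0^\pi
  \frac{G_k\big(4R(1-R)\sin^2\frac t2\big)-G_k(0)}{\sin^2\frac t2}\,dt .
\end{equation}
\end{definition}

\begin{maintheorem}
There is a homeomorphism $(a,R)\mapsto M(a,R)$ from $\PP$ onto $\M$ with the
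following properties.
\begin{enumerate}
\item[(i)] The necksizes of $M(a,R)$ are given by
  $\mu_j=16\pi^2R(1-R)\,a_j(1-a_j)$. Its triple lies on a great circle exactly
  when $R=\frac12$. Otherwise its central triangle has area more than $2\pi$
  if $R>\frac12$, and less than $2\pi$ if $R<\frac12$.
\item[(ii)] The three axes meet in a point $O$, and the numbers
  $\cot(\theta_k/2)$ are proportional to the~$a_k$.
\item[(iii)] Take the sphere of radius $R$ with center $O+d_j\vv_j$, and on it
  the cap in the direction $\vv_j$ which contains the fraction $a_j$ of its
  area. The $j$th end is asymptotic to the unduloid which is tangent to this
  sphere along the boundary of this cap.
\end{enumerate}
\end{maintheorem}

An unduloid is determined by one parallel circle and the normals along it. So
(iii) fixes the asymptotes completely, phases included. The coordinates are
easily found from the triple, since (i) gives
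\begin{equation}\label{eq:invert}
  \mu_i+\mu_j-\mu_k=32\pi^2R(1-R)\,a_ia_j .
\end{equation}
The two triunduloids with the same necksizes have the same $a$ and the same
shifts, and their radii are $R$ and $1-R$. If we ignore the shifts, the picture
is elementary: the three unduloids touch one sphere, along three caps whose
areas add up to that of the sphere. For the triunduloid with
$n_1=n_2=n_3=2\pi/3$, for instance, $R=\frac12$, and numerical evaluation of
\eqref{eq:d} gives $d_j\approx0.014$.

\begin{cornn}
A triunduloid in $\R^3$ is determined by any two of its three asymptotic
half-unduloids.
\end{cornn}

Every triunduloid has a mirror plane, which meets it in three curves. We write
$\gamma_k$ for the one joining ends $i$ and~$j$. The largest angle
$\beta_j\in[0,\frac\pi2)$ between the axis and a meridian of the $j$th
asymptote is given by $\sin\beta_j=1-n_j/\pi$.

\begin{embtheorem}
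On any triunduloid, the angle of the normal along $\gamma_k$ sweeps out an open
interval of length exactly $\pi-\theta_k+\beta_i+\beta_j$. Hence $\gamma_k$ is
a graph over some line if and only if
\begin{equation}\label{eq:crit}
  \beta_i+\beta_j\le\theta_k .
\end{equation}
If \eqref{eq:crit} holds for $k=1,2,3$, the triunduloid is embedded.
\end{embtheorem}

\begin{cornn}
A triunduloid is embedded if $n_i+n_j\ge\pi$ for each pair of ends. In
particular, it is embedded if $n_1+n_2+n_3=2\pi$, or if it has a cylindrical
end. A triunduloid with three equal necksizes $n\ge(1-\frac{\sqrt3}2)\pi$ is
embedded.
\end{cornn}

\subsection*{Outline of the proof}
We build a \cmc\ surface for each point of $\PP$ by the loop group method of
Dorfmeister, Pedit and Wu~\cite{dpw}. Section~\ref{se:loops} reviews this method
and shows how a real function on the circle translates a model unduloid along
its axis. In Section~\ref{se:surf} we write down a single potential for all of
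$\PP$. Its monodromy is hypergeometric, and the function which makes it unitary
at the $k$th end is~$G_k$. This gives the asymptotes.

Section~\ref{se:all} shows that these surfaces are Alexandrov-embedded, by a
continuity argument starting from the round sphere at $R=1$. By
Theorem~\ref{th:gks} they then fill out~$\M$.

In Section~\ref{se:emb} we study the nodal set of a Jacobi field which measures
the failure of rotational symmetry. We find that the unduloids osculating
$\gamma_k$ turn monotonically from one asymptote to the other, and this bounds
the normal.

\subsection*{Open problems and related work}
Theorem~\ref{th:gks} was extended to any number of coplanar ends
in~\cite{gks2}. These surfaces were shown to be nondegenerate in~\cite{gkkrs},
which asks whether the asymptotes determine the surface and proves this
locally. Neither paper computes the phases. Our formula depends on the
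hypergeometric equation, and we have no analogue for four or more ends.

Three-ended surfaces were constructed with loop groups in~\cite{sch,skkr,dw},
and the use of the hypergeometric equation comes from that work. Kilian,
Rossman and Schmitt~\cite{krs} proved that such ends are asymptotically
Delaunay, and Raujouan~\cite{rau} made this uniform for small necksizes. Our
Proposition~\ref{pr:asym} is a version of these results. It is also known that
a unitarizing loop changes the model unduloid only by a rigid motion
(see~\cite{sch,krs}); what we add is the value of that motion. Our potential
combines the usual trinoids with dressed ones of the kind considered
in~\cite{kss}. Integral formulas in a similar spirit, for the action of a
three-ended string, appear in~\cite{jw}. The Jacobi field of
Section~\ref{se:emb} is an analogue of the one Shiffman~\cite{shi} used for
minimal annuli, and the monotonicity there is modeled on the Tait--Kneser
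theorem for osculating circles.

For sufficiently small necksizes, embedded examples were obtained by
Kapouleas~\cite{kap} and Traizet~\cite{tra}. Traizet's have arbitrary angles
$\theta_k>\pi/3$ and violate~\eqref{eq:crit}. So our condition is sufficient for
embeddedness but not necessary. We have not determined the exact set of embedded
triunduloids, and this remains open.

\section{Loops and unduloids}\label{se:loops}

\subsection{The DPW representation}
We identify $\R^3$ with $\mathfrak{su}(2)$, with
$\langle X,Y\rangle=-\frac12\operatorname{tr}XY$, and put
$\sigma:=\diag(i,-i)$. A \emph{loop} is a smooth map from the circle
$\lambda=e^{it}$ to $\mathrm{SL}(2,\C)$. A dot denotes $\partial/\partial t$.
A loop is \emph{positive} if it extends holomorphically to the unit disk and is
upper triangular at $\lambda=0$.

Every loop has a unique \emph{Iwasawa factorization} $\Phi=FB$, where $F$ is
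unitary and $B$ is positive with diagonal $(b,1/b)$ at $\lambda=0$, for some
$b>0$. The factors depend smoothly on~$\Phi$~\cite{ps,dpw}. Near the identity
this is also true in the Sobolev norm $H^2$, by the inverse function theorem.

Suppose $d\Phi=\Phi\xi$ on a Riemann surface, for a holomorphic tracefree
one-form
\[
  \xi=\lambda^{-1}\mat0{\xi_+}00+\mat**{\xi_-}*+\lambda\mat****
\]
with $\xi_+$ nowhere zero. Then by~\cite{dpw}, with
$\tau:=(\partial-\bar\partial)\log b$,
\begin{equation}\label{eq:mc}
  F^{-1}dF=\mat{\tau}{\lambda^{-1}b^2\xi_+-b^{-2}\bar\xi_-}
  {b^{-2}\xi_--\lambda b^2\bar\xi_+}{-\tau}.
\end{equation}
For a constant $R$ we define, at $t=0$,
\begin{equation}\label{eq:sym}
  f:=2\dot FF^{-1}+R\sigma,\qquad N:=F\sigma F^{-1}.
\end{equation}
From \eqref{eq:mc} we get
\begin{equation}\label{eq:df}
  df=-2ib^2F\mat0{\xi_+}{\bar\xi_+}0F^{-1},\qquad
  dN=df+2ib^{-2}F\mat0{\bar\xi_-}{\xi_-}0F^{-1}.
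\end{equation}
So $f$ is a conformal \cmc\ immersion, and $N$ is its outward normal. Put
$Q:=4\xi_+\xi_-$. Where $Q\ne0$, write the metric as $e^{2\omega}|Q|$. The
principal curvature is then $1-e^{-2\omega}$ in the directions where $Q>0$, and
$1+e^{-2\omega}$ in those where $Q<0$. Multiplying $\Phi$ on the right by
positive loops changes neither $f$ nor~$N$.

\subsection{The model unduloid}
On a \cmc\ surface of revolution, let $r$ be the distance to the axis and $q$
the radial component of~$N$. Then $rq-r^2$ is constant. The surface is an
unduloid exactly when this constant is positive, and then
\begin{equation}\label{eq:force}
  rq-r^2=\frac{n(2\pi-n)}{4\pi^2},\qquad\text{so that}\qquad
  q\ge\frac{\sqrt{n(2\pi-n)}}\pi .
\end{equation}

Fix $R\in(0,1]$. On the circle put
\[
  \ell:=1-R+R\lambda,\qquad u:=1-|\ell|^2=4R(1-R)\sin^2\tfrac t2 .
\]
Near $t=0$ let $D:=\diag(e^{-i\chi/2},e^{i\chi/2})$, where $\chi=\arg\ell$. We
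call a matrix function $V$ \emph{even} if $D^{-1}VD$ is an even function of $t$
near~$0$. Since $\dot\chi(0)=R$, formula \eqref{eq:sym} says that
$f=2(D^{-1}F)\,\dot{}\,(D^{-1}F)^{-1}$. Therefore, when $\Phi$ is multiplied on
the left by an even unitary loop $V$, the surface undergoes the rotation
$X\mapsto VXV^{-1}|_{t=0}$ about the origin, with no translation.

For a number $a\in(0,1)$ put $\eps:=1-2a$ and $c:=\sqrt{a(1-a)}$, and let
\[
  A:=\mat{\eps/2}{c\bar\ell}{c\ell}{-\eps/2}.
\]
This matrix is even and Hermitian. Its eigenvalues are $\pm\rho/2$, where
$\rho=\sqrt{1-4c^2u}\le1$.

\begin{lemma}\label{le:model}
Let $R<1$, let $V$ be an even unitary loop, and let $g$ be a smooth real
function on the circle with $g(-t)=g(t)$. Then $\Phi=Ve^{gA}w^A$, for
$w\in\C^*$, gives an unduloid with $n(2\pi-n)=16\pi^2R(1-R)c^2$, on which
$\varphi:=\arg w$ is the angle of rotation. Its axis passes through the origin,
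and the end $w\to0$ points in the direction $\vv:=2iVAV^{-1}|_{t=0}$. It is
tangent to the sphere of radius $R$ about $d\vv$ along the circle where
$\langle N,\vv\rangle=\eps$. Here
\[
  d=\frac1{2\pi}\int_0^\pi\frac{g(t)-g(0)}{\sin^2\frac t2}\,dt .
\]
\end{lemma}

\begin{proof}
We may assume $V=I$. First let $g=0$. The even unitary loop $e^{i\varphi A}$
acts as the rotation through $\varphi$ about the unit vector~$\vv$, so we have a
surface of revolution. At $w=1$ we have $F=B=I$. Hence $f=R\sigma$ and
$N=\sigma$ there, and $\langle N,\vv\rangle=\eps$. This is the stated tangency.
On this circle $q=2c$ and $r=2cR$, and \eqref{eq:force} gives the necksize.
Since $\xi_+=cR\,dw/w$, formula \eqref{eq:df} shows that
$\langle f,\vv\rangle$ has derivative $-4c^2R<0$ along the real axis at $w=1$.
So $w\to0$ is the end in the direction~$\vv$.

In general write $g=g_0+g_++\bar g_+$, where $g_+=\sum_{m\ge1}g_m\lambda^m$ has
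real coefficients. Then
\[
  e^{gA}w^A=e^{(\bar g_+-g_+)A}\;(e^{g_0}w)^A\;e^{2g_+A}.
\]
The last factor is a positive loop, because $g_+A$ is holomorphic in the disk
and upper triangular at~$0$. The middle factor gives the previous surface. The
first factor is unitary and equals $I$ at $t=0$. It translates the surface by
twice its $t$-derivative, which is $-2(\sum mg_m)\vv$. Finally
$-2\sum mg_m=d$, since $\int_0^\pi(\cos mt-1)\sin^{-2}\frac t2\,dt=-2\pi m$.
\end{proof}

For $R=1$ we have $\xi_-=0$. The same argument then gives a unit sphere with
two points removed, parametrized by a stereographic coordinate~$w$.

\section{The surfaces and their asymptotes}\label{se:surf}

In this section we allow $R\in(0,1]$. We write $\eps_j$, $c_j$, $A_j$ for the
data of Lemma~\ref{le:model} belonging to~$a_j$. Note that
$\eps_1+\eps_2+\eps_3=1$.

\begin{lemma}\label{le:G}
The function $G_k$ is real analytic in $a$ and $u\in[0,1]$.
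\end{lemma}
\begin{proof}
For $u>0$ each $\rho_j$ is less than~$1$, so all arguments of $\Gamma$ in
\eqref{eq:G} are positive. The logarithm is odd in $\rho_k$ and even in $\rho_i$
and~$\rho_j$. Thus $G_k$ is analytic in the squares of the~$\rho$'s. At $u=0$
just two arguments vanish, namely $1-\rho_k$ in the numerator and
$\frac12(3-\rho_1-\rho_2-\rho_3)$ in the denominator. Both zeros are simple, so
the poles cancel and leave a positive value.
\end{proof}

\subsection{The potential}
Fix real numbers $z_1<z_2<z_3$. Let $\Sigma$ be the Riemann sphere without
these points, $\Sigma^+$ the open upper half-plane, and $\Sigma^0$ the set of
real points of~$\Sigma$, including~$\infty$. With
$y:=\prod(z-z_j)^{a_j}$ put
\[
  \eta:=\frac{y'}y,\qquad
  p:=-\frac{y''}y=\sum\frac{a_j}{(z-z_j)^2}-\Big(\sum\frac{a_j}{z-z_j}\Big)^2,
  \qquad \xi:=\mat{-\eta}{\bar\ell}{\ell p}{\eta}dz .
\]
Thus $\xi_+=R\,dz$ and $Q=4R(1-R)p\,dz^2$. If $d\Phi=\Phi\xi$, then both
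entries of the second column of $\Phi$ solve
\begin{equation}\label{eq:ode}
  x''+u\,p\,x=0 .
\end{equation}

Under a real M\"obius change of coordinate $z=z(w)$, we multiply $\Phi$ on the
right by $\diag(\kappa,1/\kappa)$, where $\kappa^2=dz/dw$. This does not change
the surface. The potential keeps its form, with $y$ and $x$ replaced by
$y/\kappa$ and $x/\kappa$. Since $\sum a_j=1$, the point $\infty$ is therefore
regular. Equation \eqref{eq:ode} is hypergeometric, with exponents
$(1\pm\rho_j)/2$ at~$z_j$.

To study the $j$th end, move $z_j$ to $0$ and the other two punctures to $1$
and~$\infty$, preserving~$\Sigma^+$. Then $y$ is a constant multiple of
$z^{a_j}(1-z)^{a_k}$, where $z_k$ is the puncture moved to~$1$. In the coordinate
$w:=z/\big(1-\frac{a_k}{a_i+a_k}z\big)$ it becomes a multiple of
$w^{a_j}(1+O(w^2))$. One more diagonal factor, with $\kappa^2=w/c_j$, brings the
potential to the form
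\begin{equation}\label{eq:local}
  \left[A_j+\mat{-\eta_1}0{\ell p_1}{\eta_1}\right]\frac{dw}w,\qquad
  \eta_1:=w\eta-a_j,\quad p_1:=\frac{w^2p-c_j^2}{c_j},
\end{equation}
where $\eta$ and $p$ now refer to the coordinate~$w$. Both $\eta_1$ and $p_1$
are $O(w^2)$.

The operator $m+\operatorname{ad}A_j$ is invertible for $m\ge2$. So the
Frobenius method gives a solution $w^{A_j}Y_j$, where $Y_j=I+O(w^2)$ is
holomorphic in $w$ and smooth in $(t,a,R)$. Put $g_j(t):=G_j(u(t))$. Let
$\Phi_j$ be the solution of $d\Phi=\Phi\xi$ which equals
\[
  e^{g_jA_j}\,w^{A_j}\,Y_j
\]
in this gauge, continued through~$\Sigma^+$. Since $\xi$ is even, so is
$\Phi_j$. We have $\Phi_1=V_j\Phi_j$ for even loops $V_j$ which do not depend
on~$z$.

\subsection{The monodromy}

\begin{proposition}\label{pr:unitary}
The monodromy of each $\Phi_j$ is unitary, and so are the loops~$V_j$.
\end{proposition}

\begin{proof}
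By continuity it suffices to treat values of $t$ and $R$ with $0<u<1$. Then
$\ell\ne0$ and $|\eps_j|<\rho_j<1$. We give the argument for $\Phi_1$, with the
punctures at $0,1,\infty$; the other cases follow by permuting indices.

The second column of $\Phi_1$ is a basis of solutions of \eqref{eq:ode}. The
monodromy is unitary exactly when the squared norm of this column is
single-valued. Let $x_\pm=z^{(1\pm\rho_1)/2}(1+O(z))$ be the Frobenius solutions
at~$0$. The projections of the vector $(0,1)^T$ to the eigenspaces of $A_1$ are
orthogonal, with squared norms $(\rho_1\mp\eps_1)/2\rho_1$. Since $dw/dz=1$
at~$0$, the squared norm of the column is a constant multiple of
\begin{equation}\label{eq:K}
  K|x_+|^2+|x_-|^2,\qquad
  K:=e^{2\rho_1g_1}\,\frac{\rho_1-\eps_1}{\rho_1+\eps_1}.
\end{equation}
This is single-valued around $0$, and we must check it around~$1$.

We first record an identity. Put $m_j:=c_j^2/c_1^2$, so that
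$\rho_j^2=1-m_j(1-s^2)$ when $s=\pm\rho_1$. Regard this as defining $\rho_2^2$
and $\rho_3^2$ for all~$s$. Expanding gives
\begin{align*}
  \prod_{\pm,\pm}(1-s\pm\rho_2\pm\rho_3)
  &=(1-s)^4-2(1-s)^2(\rho_2^2+\rho_3^2)+(\rho_2^2-\rho_3^2)^2\\
  &=(1-s)^2(1+s)L(s),
\end{align*}
where $L(s)=s-3+2(1-s)(m_2+m_3)+(1+s)(m_2-m_3)^2$ is affine. At $s=\eps_1$ we
have $\rho_j^2=\eps_j^2$, and the product vanishes because $\sum\eps_j=1$.
Also $L(-1)=4(m_2+m_3-1)=8a_2a_3/c_1^2\ne0$. So $L$ is a nonzero multiple of
$s-\eps_1$. It follows that none of the eight numbers
$1\pm\rho_1\pm\rho_2\pm\rho_3$ vanishes, and that
\begin{equation}\label{eq:quartic}
  \prod_{\pm,\pm}\frac{1-\rho_1\pm\rho_2\pm\rho_3}{1+\rho_1\pm\rho_2\pm\rho_3}
  =-\frac{1-\rho_1}{1+\rho_1}\cdot\frac{\rho_1-\eps_1}{\rho_1+\eps_1}.
\end{equation}

Now let $\tilde x_\pm=(1-z)^{(1\pm\rho_2)/2}(1+O(1-z))$ be the Frobenius
solutions at~$1$. Gauss's connection formula \cite[\S14.53]{ww} says that
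$x_\delta=C_{\delta+}\tilde x_++C_{\delta-}\tilde x_-$, where, for signs
$\delta$ and $\delta'$,
\[
  C_{\delta\delta'}=\frac{\Gamma(1+\delta\rho_1)\,\Gamma(-\delta'\rho_2)}
  {\Gamma\big(\frac{1+\delta\rho_1-\delta'\rho_2+\rho_3}2\big)\,
   \Gamma\big(\frac{1+\delta\rho_1-\delta'\rho_2-\rho_3}2\big)} .
\]
The arguments in the denominator are nonzero and exceed~$-1$. So all four
coefficients are real and nonzero, and the monodromy is irreducible. The
function \eqref{eq:K} is single-valued around $1$ exactly when its mixed terms
in $\tilde x_+,\tilde x_-$ cancel, that is, when
\[
  K=-\frac{C_{-+}C_{--}}{C_{++}C_{+-}}
  =-\frac{\Gamma(1-\rho_1)^2}{\Gamma(1+\rho_1)^2}\prod_{\pm,\pm}
  \frac{\Gamma\big(\frac{1+\rho_1\pm\rho_2\pm\rho_3}2\big)}
       {\Gamma\big(\frac{1-\rho_1\pm\rho_2\pm\rho_3}2\big)} .
\]
Apply $\Gamma(s)=\Gamma(s+1)/s$ to the eight factors of the product, and use
\eqref{eq:quartic}. The right side becomes the bracket in \eqref{eq:G} times
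$(\rho_1-\eps_1)/(\rho_1+\eps_1)$, which is indeed~$K$.

Finally, $V_j$ has determinant one and conjugates one irreducible unitary
representation to another. By Schur's lemma it is unitary.
\end{proof}

Let $f$ and $N$ be given by \eqref{eq:sym} for $\Phi_1=FB$. The monodromy of
$\Phi_1$ around $z_j$ is $-V_je^{2\pi iA_j}V_j^{-1}$. This is an even unitary
loop which equals $I$ at $t=0$. Hence $f$ and $N$ are single-valued
on~$\Sigma$. We call this surface $M(a,R)$. It depends smoothly on $a$ and on
$R\in(0,1]$.

Our data satisfy $\overline{\Phi_1(\bar z,-t)}=\Phi_1(z,t)$, and by uniqueness
$F$ has the same symmetry. Hence $f(\bar z)=-\overline{f(z)}$, and likewise
for~$N$. The map $X\mapsto-\bar X$ is the reflection in the plane $P$
orthogonal to the real matrices in $\mathfrak{su}(2)$. So $M(a,R)$ is symmetric
in~$P$, and $f(\Sigma^0)\subset P$.

\subsection{The ends}
Let $f_j$ and $N_j$ be the model surface and normal which
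Lemma~\ref{le:model} assigns to $\Phi_0:=V_je^{g_jA_j}w^{A_j}$.

\begin{proposition}\label{pr:asym}
On a punctured disk $0<|w|\le w_0$ about $z_j$, the differences $f-f_j$ and
$N-N_j$ are $O(|w|^{1/2})$. So are their derivatives of each order in $\log|w|$
and~$\varphi$. These estimates are locally uniform in $a$ and $R\in(0,1]$.
For fixed $a$ and $R\in[\frac34,1]$ they improve to $O((1-R)|w|^{1/2})$.
\end{proposition}

\begin{proof}
We work on $|\varphi|\le2\pi$ and drop the index $j$ on $A$, $Y$ and~$c$. Let
$\Phi_0=F_0B_0$ be the Iwasawa factorization. In the gauge \eqref{eq:local},
\[
  \Phi_1=\Phi_0Y=F_0(I+Z)B_0,\qquad Z:=F_0^{-1}\Phi_0\,(Y-I)\,\Phi_0^{-1}F_0 .
\]
Since $A$ is Hermitian with norm at most $\frac12$, the loops $\Phi_0^{\pm1}$
and their derivatives are bounded by $|w|^{-1/2}$ times powers of
$\big|\log|w|\big|$.

The model has metric $r^2|dw/w|^2$. So by \eqref{eq:mc}, the coefficients of
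$F_0^{-1}dF_0$ in the coordinate $\log w$ are constant multiples of $r$, of
$r^*:=4c^2R(1-R)/r$, and of the derivative of $\log r$. By \eqref{eq:force},
$r+r^*=q\le1$. The derivative of $\log r$ is at most $1$ in absolute value,
and its second derivative is $r^{*2}-r^2$. Thus these coefficients are bounded
with all their derivatives, uniformly in $a$ and~$R$. As $F_0$ is unitary, its
$t$-derivatives grow at most like powers of $\big|\log|w|\big|$.

Since $Y-I=O(w^2)$, we conclude that $Z=O(|w|^{1/2})$ in $H^2$, together with
its derivatives in $\log|w|$ and~$\varphi$. The same then holds for $F_1-I$,
where $F_1$ is the unitary factor of $I+Z$. Now $F=F_0F_1$, up to a diagonal
right factor independent of~$t$. The estimates follow from \eqref{eq:sym},
because $H^2$ controls $C^1$.

For $R\ge\frac34$, the function $1/\bar\ell=\lambda/(R+(1-R)\lambda)$ is
holomorphic in the closed disk and vanishes at~$0$. So
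\[
  T:=\mat10{\eta_1/(c\bar\ell)}1=I+O(w^2)
\]
is a positive loop, and we may replace $Y$ by $YT$. The new potential has the
same diagonal and upper right entries as $A\,dw/w$. The second column of the
solution is unchanged, so it still satisfies the equation coming from
\eqref{eq:ode}. This forces the lower left entry to be
$(c\ell-up_1/\bar\ell)\,dw/w$. The potential thus differs from $A\,dw/w$ by a
term $O((1-R)w^2)\,dw/w$, and its Frobenius series is $YT=I+O((1-R)w^2)$. The
argument above now gives the improved estimate.
\end{proof}

For $R<1$, Lemma~\ref{le:model} and Proposition~\ref{pr:asym} show that
$M(a,R)$ is proper, with embedded ends. The necksizes are as in (i), the axes
meet at the origin, and (iii) holds.

\section{Every triunduloid occurs}\label{se:all}

\subsection{Alexandrov embeddedness}
Let $\kk$ be a unit normal of $P$, and put $\nu:=\langle N,\kk\rangle$ and
$h:=\langle f,\kk\rangle$. Both vanish on~$\Sigma^0$. The function $\nu$ is a
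Jacobi field, that is, it solves $\Delta\nu+|dN|^2\nu=0$.

\begin{lemma}\label{le:graph}
For $(a,R)\in\PP$, the function $\nu$ has no zeros in $\Sigma^+$, and its normal
derivative has none on~$\Sigma^0$. Near each puncture, $|\nu|/\sin\varphi$ is
bounded away from zero in~$\Sigma^+$.
\end{lemma}

\begin{proof}
Fix $a$. The meridians $\varphi=0,\pi$ of the $j$th asymptote are periodic and
asymptotic to~$P$, so they lie in~$P$. Hence
$\langle N_j,\kk\rangle=\pm q\sin\varphi$, where $q\ge4c_j\sqrt{R(1-R)}$ by
\eqref{eq:force}. The difference $\nu-\langle N_j,\kk\rangle$ vanishes at
$\varphi=0,\pi$, so by Proposition~\ref{pr:asym} it is
$O(|w|^{1/2}\sin\varphi)$. This proves the last statement, locally uniformly in
$R\in(0,1)$.

Consider the set of $R\in(0,1)$ for which $\nu$ has no zeros in~$\Sigma^+$. It
is closed by the strong maximum principle, since $\nu$ never vanishes
identically. At its points the normal derivative has no zeros, by the Hopf
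boundary lemma. Together with the uniform control near the punctures, this shows
that the set is open. It remains to see that it contains all $R$ near~$1$.

For such $R$, the error term is $O((1-R)|w|^{1/2}\sin\varphi)$, while $q$ is at
least of order $\sqrt{1-R}$. So $\nu\ne0$ on half-disks of a fixed radius about
the punctures. At $R=1$ we have $dN=df$, so $N$ is a local diffeomorphism. Near
each puncture it equals the stereographic map~$N_j$. Hence it extends to a
covering of spheres, which is a diffeomorphism, and it intertwines the
reflections. So at $R=1$ the function $\nu$ has no zeros in $\Sigma^+$ and its
normal derivative has none on~$\Sigma^0$. Outside the half-disks, this persists
for $R$ near $1$ by compactness.
\end{proof}

From now on we choose the sign of $\kk$ so that $\nu>0$ on~$\Sigma^+$.

\begin{proposition}\label{pr:alex}
For $(a,R)\in\PP$, the surface $M(a,R)$ is a triunduloid, and $h>0$
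on~$\Sigma^+$.
\end{proposition}

\begin{proof}
On $\Sigma^+$ we have $\Delta h=-2\nu<0$. Moreover $h=0$ on $\Sigma^0$, and
$h=r\sin\varphi+o(1)$ at the punctures. So $h>0$. By Lemma~\ref{le:graph}, the
projection $\pi\circ f$ of the surface to $P$ is an immersion on $\Sigma^+$ and
has a fold along~$\Sigma^0$. The set
\[
  \{(z,s): z\in\Sigma^+\cup\Sigma^0,\ |s|\le h(z)\}
\]
is a three-ball with three boundary points removed. The map
$(z,s)\mapsto\pi f(z)+s\kk$ immerses it properly, with boundary $M(a,R)$. The
mean curvature normal $-N$ points into it.
\end{proof}

\subsection{Proof of the Main Theorem}
By Propositions~\ref{pr:asym} and~\ref{pr:alex} we have a continuous map
$\PP\to\M$. By \eqref{eq:invert} the $\mu_j$ satisfy the strict triangle
inequalities. By \eqref{eq:balance} they are the sides of a triangle with angles
$\pi-\theta_k$. The half-angle formula shows that $\cot(\theta_k/2)$ is
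proportional to $1/(\mu_i+\mu_j-\mu_k)$, and hence to~$a_k$. This proves~(ii).

The map is injective. Indeed, by \eqref{eq:invert} the necksizes determine $a$
and $R(1-R)$, and hence the shifts. So the surface determines the center
$O+d_1\vv_1$. On an unduloid with radius $r$ over the axial coordinate $X$, the
normal line meets the axis at $X+rr_X$. The derivative $1+r_X^2+rr_{XX}$ of
this function is a positive multiple of the difference of the principal
curvatures, which never vanishes. So a point of the axis is the center of only
one tangent sphere, and $R$ is determined.

The map is also proper. On a compact subset of $\M$ the necksizes are bounded
below, by Theorem~\ref{th:gks}, and this confines $(a,R)$ to a compact subset
of~$\PP$. Since $\M$ is a connected three-manifold, invariance of domain shows
that $\PP\to\M$ is a homeomorphism.

It remains to prove the rest of~(i). A triple is the only one with its
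distances exactly when it lies on a great circle. So these triples correspond to
$R=\frac12$. The other triples form two components, according as the central
triangle has area more or less than~$2\pi$. These correspond, in some order, to
$R>\frac12$ and $R<\frac12$. To find the order, take $a_1=a_2=a_3$ and let
$R\to1$, so that the common necksize $n$ tends to~$0$.

We recall from \cite[Lemmas 3.4 and 3.5]{gks} how $\Psi$ arises. The upper half
of the surface carries a spherical metric, in which a tangent vector $X$ has
length $2|df(JX)\times\kk|$; here $J$ is rotation by a right angle. In its
completion the three boundary curves become the three vertices. The metric
consists of the central triangle and three pieces attached along its edges, one
for each end. Since $2|df(JX)\times\kk|\ge2|dh(X)|$, the height $h$ is at most
half the spherical distance to the nearest vertex.

Our triple is equilateral, so by the injectivity of $\Psi$ the surface has a
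rotation which permutes its ends cyclically. On $\Sigma$ this is a M\"obius map
permuting the~$z_j$, and it fixes a point $z_0\in\Sigma^+$ which does not
depend on~$R$. It is an isometry of the spherical metric and permutes the three
attached pieces, so $z_0$ lies in the central triangle. If that triangle were
the small one, we would have $h(z_0)\le n/2\to0$. But $f(z_0)$ converges to a
point of a unit sphere off its mirror plane. Hence $R>\frac12$ corresponds to
area more than~$2\pi$. \qed

\medskip
The first corollary follows. Two asymptotic half-unduloids determine $O$, and
by \eqref{eq:balance} they determine the third necksize and direction. As in the
proof of injectivity, they then determine $(a,R)$. Finally, $O$ and the $\vv_j$
fix the position of the surface in space.

\section{Embeddedness}\label{se:emb}

By the Main Theorem we may take our triunduloid to be $M(a,R)$. The
Cauchy--Schwarz inequality gives $p>0$ on the real line, so $Q$ is positive
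along~$\Sigma^0$. Having three double poles, $Q$ has two zeros. These must be
complex conjugates, so there is a single, simple zero $z_*$ in~$\Sigma^+$.

Away from the zeros write $Q=d\zeta^2$, where $\zeta=x+iy$ is defined locally up
to sign and translation. (We reuse the letters $x$ and~$y$.) The curves of
$\Sigma^0$ are $x$-lines. The Gauss equation and the Jacobi equation become
\begin{equation}\label{eq:gauss}
  \omega_{xx}+\omega_{yy}+2\sinh2\omega=0,\qquad
  v_{xx}+v_{yy}+4\cosh(2\omega)\,v=0 .
\end{equation}
Thus $\omega_y$, which is defined up to sign, is a Jacobi field. It vanishes on
$\Sigma^0$ by symmetry.

\subsection{A nodal set}

\begin{proposition}\label{pr:sign}
The function $\omega_{yy}$ has no zeros on $\Sigma^0$, and it has the same sign
on all three components.
\end{proposition}

\begin{proof}
Consider $\psi:=\omega_y/\nu$. By Lemma~\ref{le:graph} it is smooth up to
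$\Sigma^0$, where it equals $\omega_{yy}/\nu_y$. We need four facts about it.

\emph{(a) Exactly three nodal arcs of $\psi$ leave $z_*$, and $\psi$ is
unbounded there.} Choose a coordinate $s$ centered at $z_*$ with
$\zeta=s^{3/2}$. The metric $e^{2\omega}|Q|$ is smooth, so
$\omega+\frac13\log|\zeta|$ is a smooth function of~$s$. Hence
$|\zeta|\,\omega_y=-\frac13\sin\arg\zeta+O(|s|)$, and this may be differentiated
in the angle. One turn around $z_*$ increases $\arg\zeta$ by~$3\pi$.

\emph{(b) The function $\psi$ has no local extremum in
$(\Sigma^+\cup\Sigma^0)\smallsetminus\{z_*\}$.} At an extremum with value
$\psi_0$, the Jacobi field $\omega_y-\psi_0\nu$ has one sign nearby in
$\Sigma^+$ and vanishes to second order. By the strong maximum principle or the
Hopf lemma it vanishes on an open set. By analytic continuation $|\psi|$ is
then constant, contradicting~(a).

\emph{(c) At each puncture $\psi\to0$.} There $\zeta$ is a real multiple of
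$\log w+O(w^2)$. By Proposition~\ref{pr:asym}, $\omega_y$ and its derivatives
are $O(|w|^{1/2})$. So $\omega_y=O(|w|^{1/2}\sin\varphi)$, and we apply
Lemma~\ref{le:graph}.

\emph{(d) In every neighborhood of each puncture, $\psi$ takes both signs.}
Suppose that $\psi\ge0$ on a half-strip $x\ge x_0$ representing the end. By (b)
we may assume $\psi>0$ there. Let $\delta>0$ be its minimum on $x=x_0$.
Multiply the equation $\operatorname{div}(\nu^2\nabla\psi)=0$ by
$\max(\delta-\psi,0)$ and integrate by parts. There is no boundary term on
$x=x_0$ or on~$\Sigma^0$. There is none at infinity, since
$\nu^2\psi_x=\nu\omega_{xy}-\nu_x\omega_y\to0$. So $\nabla\psi=0$ on the open
set $\{\psi<\delta\}$, which is nonempty by~(c). This contradicts~(b).

Now let $Z$ be the zero set of $\psi$ in $\Sigma^+\smallsetminus\{z_*\}$. As
the nodal set of a solution of \eqref{eq:gauss}, it is a locally finite graph in
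which each vertex has even valence~\cite{che}. By reflection, the same local
description holds along~$\Sigma^0$. In particular, an arc of $Z$ ends at any
point of $\Sigma^0$ where $\omega_{yy}=0$.

The graph $Z$ contains no closed curve, and no arc with both ends tending to
the boundary circle of~$\Sigma^+$. For either would cut off a region whose
closure misses~$z_*$. By (c), $|\psi|$ would attain a positive maximum on this
region, at a point of $\Sigma^+\cup\Sigma^0$, contradicting~(b).

So each component of $Z$ is a tree with at least two ends. At most one of these
tends to the boundary circle, and the others tend to~$z_*$. By (a) there are at
most three components, with finitely many vertices, and at most three ends of
$Z$ tend to the boundary. Each of these converges to a single point. By (d),
one of them converges to each puncture. So none ends on $\Sigma^0$, which
proves that $\omega_{yy}\ne0$ there.

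We also see that a single nodal arc runs out each end. By (d), $\psi$ has
opposite signs on its two sides, and hence on the two curves of $\Sigma^0$
bounding the end. So does~$\nu_y$. Therefore $\omega_{yy}=\psi\nu_y$ has the
same sign on both curves.
\end{proof}

\subsection{Osculating unduloids}
Orient $\gamma_k$ so that the projected surface lies to its left, and say that
it runs from end $i$ to end~$j$. Parametrize it by $x\in\R$, and let $\vartheta$
be a continuous angle of $N$ in the plane~$P$. The curve has speed $e^\omega$
and curvature $1-e^{-2\omega}$, so $\vartheta_x=2\sinh\omega$. Put
\[
  E:=\cosh^2\omega+\tfrac14\omega_x^2,\qquad
  \beta:=\arctan\frac{\omega_x}{2\cosh\omega},\qquad
  \hat\beta:=\arccos E^{-1/2},\qquad m:=\vartheta+\beta .
\]
Since $\cos\beta=\cosh\omega\,\cos\hat\beta$, we have $|\beta|\le\hat\beta$.
Hence
\begin{equation}\label{eq:between}
  m-\hat\beta\le\vartheta\le m+\hat\beta .
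\end{equation}

On an unduloid, $r$ is a constant multiple of $e^\omega$, and
$q=r(1+e^{-2\omega})$. It follows that $\beta$ is the slope angle of the
meridian, so the constant $m$ gives the direction orthogonal to the axis. It
also follows that $\hat\beta$ is constant and equals the largest slope angle.
On $\gamma_k$, then, $m$ and $\hat\beta$ describe the osculating unduloid. By
Proposition~\ref{pr:asym} they converge as $x\to\mp\infty$, with
$\hat\beta\to\beta_i$ and $\hat\beta\to\beta_j$ respectively. Let $m_\mp$ be the
limits of~$m$. At both ends of the curve, $\vartheta$ comes arbitrarily close to
both bounds in \eqref{eq:between}.

\begin{lemma}\label{le:mono}
The functions $m+\hat\beta$ and $m-\hat\beta$ are strictly decreasing, and
$m_--m_+=\pi-\theta_k$.
\end{lemma}

\begin{proof}
Differentiating and using \eqref{eq:gauss} gives
\[
  m_x=-\frac{\cosh\omega}{2E}\,\omega_{yy},\qquad
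  E_x=-\tfrac12\,\omega_x\,\omega_{yy}.
\]
The function $\hat\beta$ is locally Lipschitz, since
$\tan\hat\beta=\big|(\sinh\omega,\frac12\omega_x)\big|$. We have
$E_x=2E\tan\hat\beta\;\hat\beta_x$ and $\tan\hat\beta\ge\frac12|\omega_x|$.
Therefore, almost everywhere,
\[
  |\hat\beta_x|\le\frac{|\omega_{yy}|}{2E}\le|m_x| .
\]
The last inequality is strict where $\omega\ne0$. By \eqref{eq:gauss} and
Proposition~\ref{pr:sign}, $\omega$ does not vanish on any interval. So $m$ and
$m\pm\hat\beta$ are strictly monotone, all in the direction of $-\omega_{yy}$.
By Proposition~\ref{pr:sign}, this direction is the same for the three curves.

Let $\tau_k:=m_+-m_-$. Truncate the immersed planar disk $\pi f(\Sigma^+)$ by
three segments orthogonal to the axes, at distant necks. Its six corners tend to
right angles, so the Gauss--Bonnet formula gives
$\tau_1+\tau_2+\tau_3+3\pi=2\pi$. The $\tau_k$ have a common sign, so each lies
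in $(-\pi,0)$. Rotation through $\tau_k$ takes $-\vv_i$ to~$\vv_j$, and hence
$\tau_k=\theta_k-\pi$.
\end{proof}

\subsection{Proof of the Embeddedness Theorem}
By \eqref{eq:between} and Lemma~\ref{le:mono},
\[
  m_+-\beta_j<\vartheta<m_-+\beta_i ,
\]
and both bounds are approached at the ends. So the range of $\vartheta$ is an
open interval of length $\pi-\theta_k+\beta_i+\beta_j$. The curve is a graph
over some line exactly when this length is at most~$\pi$, which is
\eqref{eq:crit}.

Suppose this holds for all three curves. Then each $\gamma_k$ is a properly
embedded line, and it bounds a closed topological half-plane of $P$ on its
right. Attach these three half-planes to $\Sigma^+\cup\Sigma^0$ along the
corresponding boundary curves. The result is a connected surface without
boundary, and $\pi\circ f$ extends to a proper local homeomorphism from it
to~$P$. Such a map is a covering, and hence a homeomorphism. So $\pi\circ f$ is
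injective on $\Sigma^+\cup\Sigma^0$. The triunduloid consists of the graphs of
$h$ and $-h$ over the image, and $h>0$ in the interior. Thus it is embedded.
\qed

\medskip
To deduce the second corollary, put $s_j:=\sin\beta_j=1-n_j/\pi$, so that
$\mu_j=\pi^2(1-s_j^2)$. If $n_i+n_j\ge\pi$, then $s_i+s_j\le1$, and so
$\beta_i+\beta_j\le\pi/2$. Moreover
\[
  (1-s_i^2)^2+(1-s_j^2)^2\ge(1-s_i^2)^2+\big(1-(1-s_i)^2\big)^2
  =1+2s_i^2(1-s_i)^2\ge1 .
\]
Thus $\mu_i^2+\mu_j^2\ge\mu_k^2$, and \eqref{eq:balance} gives
$\theta_k\ge\pi/2$. So \eqref{eq:crit} holds.

The hypothesis $n_i+n_j\ge\pi$ is satisfied when $\sum n_j=2\pi$, since
$n_k\le\pi$. It is also satisfied when one necksize is $\pi$, by the triangle
inequality for the triple. For three equal necksizes, $\theta_k=2\pi/3$, and
\eqref{eq:crit} says that $1-n/\pi\le\sqrt3/2$.

\end{document}
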